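\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,mathrsfs,bm,latexsym}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\newenvironment{proof}{\noindent{\bf Proof}. \ }{\quad$\Box$\par\bigskip}

\newcommand{\R}{\mathbf{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\bl}{\bm{l}}
\newcommand{\bu}{\bm{u}}
\newcommand{\br}{\bm{r}}
\newcommand{\bR}{\bm{R}}
\newcommand{\bG}{\bm{G}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bphi}{\bm{\phi}}
\newcommand{\bpsi}{\bm{\psi}}
\newcommand{\bchi}{\bm{\chi}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bka}{\bm{\kappa}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sA}{\mathscr{A}}

\begin{document}
%------------------------------------------------------------------------------
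\begin{center}
{\Large\bf
Local solvability of the Isobe--Kakinuma model \\[0.5ex]
by reduction to a scalar wave equation
}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Nemoto and Iguchi on the local solvability in Sobolev
spaces of the Isobe--Kakinuma model for water waves, under exactly their hypotheses.
Once the material derivative of the surface elevation is taken as an unknown, the kinematic
equations of the model become a Poisson system.
The Laplacian of Bernoulli's equation is then a scalar wave equation for the elevation,
whatever the number of vertical modes, and the remaining unknowns satisfy a transport equation.
The solution is obtained from the Lax--Milgram theorem, the energy inequality for the wave
equation, and the contraction principle.
Neither a symmetrization of the model nor a parabolic regularization is needed.
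\end{abstract}

%------------------------------------------------------------------------------
\section{Introduction}
\label{section:intro}
The subject of this paper is the initial value problem for the Isobe--Kakinuma model.
The model describes a layer of water $-h+b(x)<z<\eta(x,t)$, $x\in\R^n$, moving under the gravity $g$.
Its depth is $H=h+\eta-b$.
J. C. Luke \cite{Luke} found a Lagrangian for irrotational water waves in terms of $\eta$ and the
velocity potential, and M. Isobe \cite{Isobe} and T. Kakinuma \cite{Kakinuma} proposed to restrict it
to potentials with finitely many vertical modes.
We fix integers $0=p_0<p_1<\cdots<p_N$ and take the potentials
\[
\Phi^{\rm app}(x,z,t)=\sum_{i=0}^N(z+h-b(x))^{p_i}\phi_i(x,t).
\]
With $\bphi=(\phi_0,\ldots,\phi_N)^{\rm T}$ and $\bl=\bl(H)=(H^{p_0},\ldots,H^{p_N})^{\rm T}$,
the Euler--Lagrange equations read
\begin{equation}\label{intro:IK}
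\left\{
 \begin{array}{l}
  \bl\,\partial_t\eta=L\bphi, \\[0.5ex]
  \bl\cdot\partial_t\bphi+g\eta+\frac12(|\bu|^2+w^2)=0.
 \end{array}
\right.
\end{equation}
Here
\[
\bu=\sum_{i=0}^NH^{p_i}\nabla\phi_i-w\nabla b, \qquad w=\sum_{i=1}^Np_iH^{p_i-1}\phi_i
\]
are the components of the velocity on the surface and, with the convention $0/0=0$,
\begin{align*}
(L\bphi)_i=\sum_{j=0}^N\biggl\{
&-\nabla\cdot\biggl(\frac{H^{p_i+p_j+1}}{p_i+p_j+1}\nabla\phi_j
   -\frac{p_jH^{p_i+p_j}}{p_i+p_j}\phi_j\nabla b\biggr) \\
&-\frac{p_iH^{p_i+p_j}}{p_i+p_j}\nabla b\cdot\nabla\phi_j
   +\frac{p_ip_jH^{p_i+p_j-1}}{p_i+p_j-1}(1+|\nabla b|^2)\phi_j\biggr\}.
\end{align*}
We call the two lines of \eqref{intro:IK} the kinematic equations and Bernoulli's equation,
and we prescribe
\begin{equation}\label{intro:IC}
(\eta,\bphi)|_{t=0}=(\eta_{(0)},\bphi_{(0)}).
\end{equation}

The $N+1$ kinematic equations contain a single time derivative, so the data cannot be arbitrary.
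They must obey
\begin{equation}\label{intro:compatibility}
(L\bphi)_i-H^{p_i}(L\bphi)_0=0 \qquad\mbox{for}\quad i=1,\ldots,N.
\end{equation}
The Rayleigh--Taylor sign condition for the model is the positivity of
\begin{equation}\label{intro:a}
a=g+\bl_H\cdot\partial_t\bphi+\bu\cdot\bu_H+ww_H,
\end{equation}
where the subscript $H$ denotes the partial derivative with respect to $H$, all other arguments
being frozen.
In other words, $a$ is the derivative with respect to $\eta$ of the left-hand side of Bernoulli's
equation.
Finally, if $\rho$ is the density of the water, the energy is
\begin{equation}\label{intro:energy}
E(t)=\frac{\rho}{2}\int_{\R^n}\biggl\{\int_{-h+b}^{\eta}
 \bigl(|\nabla\Phi^{\rm app}|^2+(\partial_z\Phi^{\rm app})^2\bigr)\dd z+g\eta^2\biggr\}\dd x.
\end{equation}

Y. Murakami and T. Iguchi \cite{MurakamiIguchi} solved \eqref{intro:IK}--\eqref{intro:IC} for $N=1$ and
$p_1=2$.
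The general case is the main theorem of R. Nemoto and T. Iguchi \cite{NemotoIguchi}, which we shall
prove in a new way.

\begin{theorem}\label{intro:theorem}
Given positive constants $g,h,c_0,M_0$ and an integer $m>n/2+1$, one can find $T>0$ with the
following property.
Suppose that $(\eta_{(0)},\bphi_{(0)})$ and $b$ satisfy \eqref{intro:compatibility} and
\begin{equation}\label{intro:conditions}
\left\{
 \begin{array}{l}
  \|\eta_{(0)}\|_m+\|\nabla\phi_{0(0)}\|_m+\|(\phi_{1(0)},\ldots,\phi_{N(0)})\|_{m+1}
   +\|b\|_{W^{m+2,\infty}}\leq M_0, \\[0.5ex]
  H(x,0)\geq c_0, \quad a(x,0)\geq c_0 \qquad\mbox{for}\quad x\in\R^n.
 \end{array}
\right.
\end{equation}
Then \eqref{intro:IK}--\eqref{intro:IC} has exactly one solution in the class
\begin{equation}\label{intro:class}
\eta,\nabla\phi_0\in C([0,T];H^m), \qquad \phi_1,\ldots,\phi_N\in C([0,T];H^{m+1}),
\end{equation}
and its energy $E(t)$ does not depend on $t$.
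\end{theorem}

\begin{remark}\label{intro:remark}
{\rm
(1) \
The function $\partial_t\bphi(\cdot,0)$ in $a(\cdot,0)$ has the same meaning as in \cite{NemotoIguchi}.
It is the solution in $H^m$ of the linear system formed by Bernoulli's equation and the time derivative
of \eqref{intro:compatibility}, with $\partial_t\eta$ replaced by $(L\bphi)_0$.
We check in Remark \ref{reduction:remark} that this system is uniquely solvable.

(2) \
A solution is a continuous function $(\eta,\bphi)$ of class \eqref{intro:class} which satisfies
\eqref{intro:IK} in the sense of distributions.
The equation $\partial_t\eta=(L\bphi)_0$ gives $\eta\in C^1([0,T];H^{m-1})$, so that $\bl$ is of class
$C^1$ and $\bl\cdot\partial_t\bphi$ makes sense.
No differentiability of $\bphi$ in time is assumed.
The proof shows that $\bphi-\bphi_{(0)}\in C([0,T];H^{m+1})\cap C^1([0,T];H^m)$.
}
\end{remark}

In \cite{NemotoIguchi} the model is first replaced by a noncharacteristic system.
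This system is regularized parabolically and brought to a symmetric form of size $N+2$, in which the
time derivative is multiplied by a second order differential operator.
Uniform energy estimates allow one to remove the regularization, and a system of ordinary differential
equations leads back to the model.
We know of no later simplification of this scheme.
T. Iguchi \cite{Iguchi} built on it to obtain estimates which are uniform in the shallow water limit and
require one derivative less of $b$; we do not pursue these refinements.
V. Duch\^ene and T. Iguchi found a Hamiltonian structure of the model \cite{DucheneIguchi1} and
proved the analogue of Theorem \ref{intro:theorem} for two layers \cite{DucheneIguchi2}, again with
a symmetrizer and a parabolic regularization.

Our proof rests on the following computation.
Put $D_t=\partial_t+\bu\cdot\nabla$ and $\sigma=D_t\eta$.
Up to terms of lower order, the kinematic equations and the Laplacian of Bernoulli's equation are
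\[
\Delta\bphi=-\bka\sigma+\cdots, \qquad \bl\cdot D_t\Delta\bphi+a\Delta\eta=\cdots,
\]
with a vector $\bka=\bka(H)$ such that $\bl\cdot\bka>0$.
Substituting the first into the second gives
\[
D_t^2\eta-\frac{a}{\bl\cdot\bka}\Delta\eta=\cdots,
\]
and the sign condition says that this is a wave equation.
We make the computation exact by using $\eta$, $\sigma$, and essentially $\Delta\bphi+\bka\sigma$ as
the unknowns.
The only energy estimate left is the usual one for the wave and the transport equations,
and the lower order terms never have to be written out.
Elliptic regularity is needed only for the Laplacian.
A single Lipschitz estimate yields the bound for $\partial_ta$, the convergence of the iteration,
and the uniqueness.

Several ingredients are borrowed.
From \cite{NemotoIguchi} we take the idea of finding $\partial_t\bphi$ from an elliptic system
whose coercivity comes from the kinetic energy; we prove what we need of it.
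The coefficient $1/(\bl\cdot\bka)$ also occurs in the symmetric system of that paper.
For the full water wave problem, equations of second order in the material derivative are a familiar
tool; see S. Wu \cite{Wu}.
Dropping a constraint and letting its residual be transported is a known device for the incompressible
Euler equations; see H. Bahouri, J.-Y. Chemin, and R. Danchin \cite[Chapter 7]{BCD}.
The iteration, bounded in a high norm and contractive in a low one, is that of T. Kato \cite{Kato} and
A. Majda \cite{Majda}.

The paper is organized in the following way.
Section \ref{section:elliptic} puts the kinematic equations in Poisson form and solves an associated
elliptic system.
Section \ref{section:reduction} derives the wave equation and is the heart of the proof.
Section \ref{section:construction} solves the reduced system by the standard iteration, and
Section \ref{section:proof} returns to the model.

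\bigskip
\noindent
{\bf Notation}. \
The norm of $H^k=H^k(\R^n)$ is $\|\cdot\|_k$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ inner product
or the duality between $H^{-1}$ and $H^1$.
We write $\bphi'=(\phi_1,\ldots,\phi_N)^{\rm T}$, $\bm{e}_0=(1,0,\ldots,0)^{\rm T}$, and
$\bm{b}=(b,\nabla b,\nabla^2b)\in W^{m,\infty}$.
All constants may depend on $n,N,p_i,m,g,h,c_0,M_0$, but not otherwise on the data.
Further dependence is shown by a subscript.
Note that $m\geq2$.

We use two standard facts on Sobolev spaces.
First, since $m-1>n/2$, the elements of $\sM=W^{m-1,\infty}+H^{m-1}$ are bounded functions and
\begin{equation}\label{intro:product}
\|fv\|_k\leq C\|f\|_{\sM}\|v\|_k \qquad\mbox{for}\quad |k|\leq m-1.
\end{equation}
The commutator $[\partial^\alpha,f]$ is a sum of operators
$\partial^{\alpha'}\circ(\partial_if)\circ\partial^{\alpha''}$ with $|\alpha'|+|\alpha''|=|\alpha|-1$, so
that \eqref{intro:product} implies
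\begin{equation}\label{intro:commutator}
\|[\partial^\alpha,f]v\|_j\leq C\|\nabla f\|_{\sM}\|v\|_{j+|\alpha|-1}
 \qquad\mbox{for}\quad 0\leq j\leq m-|\alpha|.
\end{equation}
Secondly, if $\Gamma$ is a smooth function and $k\in\{m-1,m\}$, then
\begin{equation}\label{intro:composition}
Z\mapsto\Gamma(\bm{b},Z)-\Gamma(\bm{b},0)
 \quad\mbox{is Lipschitz from bounded sets of $H^k$ to $H^k$},
\end{equation}
uniformly for $\bm{b}$ bounded in $W^{m,\infty}$.
Functions of $H$ that are singular at $H=0$ will be evaluated only for $H\geq c_0/2$.
When applying \eqref{intro:composition}, we extend them smoothly from this half-line to $\R$.

%------------------------------------------------------------------------------
\section{Analysis of an elliptic system}
\label{section:elliptic}
For $\bchi=(\chi_0,\ldots,\chi_N)^{\rm T}$, the velocity at the height $s$ above the bottom has the
components
\[
\bU(s;\bchi)=\sum_{i=0}^Ns^{p_i}\nabla\chi_i-W(s;\bchi)\nabla b, \qquad
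W(s;\bchi)=\sum_{i=1}^Np_is^{p_i-1}\chi_i.
\]
Thus $\bu=\bU(H;\bphi)$ and $w=W(H;\bphi)$, and the definition of $L$ can be written as
\[
(L\bchi)_i=-\nabla\cdot\int_0^Hs^{p_i}\bU(s;\bchi)\,\dd s
 +\int_0^Hp_is^{p_i-1}\bigl(W(s;\bchi)-\nabla b\cdot\bU(s;\bchi)\bigr)\dd s.
\]
We read this formula in two ways.
Integration by parts gives
\begin{equation}\label{elliptic:Q}
\langle L\bchi,\bxi\rangle=Q(\bchi,\bxi):=\int_{\R^n}\!\int_0^H
 \bigl\{\bU(s;\bchi)\cdot\bU(s;\bxi)+W(s;\bchi)W(s;\bxi)\bigr\}\dd s\,\dd x.
\end{equation}
If instead we carry out the divergence, then $\nabla\eta$ arises only from the upper limit of the
integral, and we get
\begin{equation}\label{elliptic:L}
L\bchi=-\bl\,\bigl(\bU(H;\bchi)\cdot\nabla\eta\bigr)-A(\Delta+P)\bchi, \qquad
A=\int_0^H\bl(s)\bl(s)^{\rm T}\dd s.
\end{equation}
The matrix $A$ is positive definite for $H>0$, being the Gram matrix of the monomials $s^{p_i}$, and
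$-AP\bchi$ collects the remaining terms.
All that matters about $P\bchi$ is that {\it it is linear in $(\bchi',\nabla\bchi)$, with coefficients
which are smooth functions of $H>0$ and $\bm{b}$}.
For Lipschitz $H$, both \eqref{elliptic:Q} and \eqref{elliptic:L} hold for $\bchi,\bxi\in H^1$.
We put
\[
\bka=A^{-1}\bl, \qquad\mbox{so that}\quad \bl\cdot\bka>0.
\]
By \eqref{elliptic:L}, the kinematic equations are equivalent to $(\Delta+P)\bphi+\bka D_t\eta=\bm{0}$.
Their time derivative and Bernoulli's equation form a system of the type
\begin{equation}\label{elliptic:system}
(\Delta+P)\bchi+\bka\mu=\bG, \qquad \bl\cdot\bchi=\beta
\end{equation}
for a vector $\bchi$ and a scalar $\mu$.

\begin{lemma}\label{elliptic:lemma}
Let $\|\eta\|_m\leq K$, $H\geq c_0/2$, and $1\leq k\leq m$.
For $\bG\in H^{k-2}$ and $\beta\in H^k$, the system \eqref{elliptic:system} has a unique solution
$(\bchi,\mu)\in H^k\times H^{k-2}$, and
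\[
\|\bchi\|_k+\|\mu\|_{k-2}\leq C_K(\|\bG\|_{k-2}+\|\beta\|_k).
\]
\end{lemma}

\begin{proof}
By \eqref{intro:composition}, any given smooth function of $(H,\bm{b})$ and its gradient are bounded in
$\sM$ by some $C_K$.
Let $V=\{\bxi\in H^1\,;\,\bl\cdot\bxi=0\}$.
Since $\nabla b$ is bounded and distinct monomials are linearly independent on $(0,c_0/2)$, we have
\[
\|\nabla\bxi\|_0^2+\|\bxi'\|_0^2
\leq C\int_{\R^n}\!\int_0^{c_0/2}\biggl\{\biggl|\sum_{i=0}^Ns^{p_i}\nabla\xi_i\biggr|^2
 +W(s;\bxi)^2\biggr\}\dd s\,\dd x\leq CQ(\bxi,\bxi).
\]
On $V$ we also have $\|\xi_0\|_0\leq C_K\|\bxi'\|_0$, so that $Q$ is coercive there.

Let $k=1$.
By \eqref{elliptic:L}, the first equation in \eqref{elliptic:system} is the same as
\[
L\bchi+A\bG=\bl\,\bigl(\mu-\bU(H;\bchi)\cdot\nabla\eta\bigr).
\]
A vector $\bm{F}\in H^{-1}$ is a scalar multiple of $\bl$, necessarily $\bl F_0$, if and only if it
annihilates $V$.
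Indeed, $\bxi-(\bl\cdot\bxi)\bm{e}_0\in V$ for every $\bxi\in H^1$.
Hence \eqref{elliptic:system} amounts to
\[
\bchi\in\beta\bm{e}_0+V, \qquad Q(\bchi,\bxi)=-\langle A\bG,\bxi\rangle \quad\mbox{for all}\quad \bxi\in V,
\]
together with $\mu=(L\bchi+A\bG)_0+\bU(H;\bchi)\cdot\nabla\eta$.
The Lax--Milgram theorem gives the assertion.

Let $2\leq k\leq m$, and assume the assertion for $k-1$.
We take the scalar product of the first equation with $\bl$ and use the second one to get
\[
(\bl\cdot\bka)\mu=\bl\cdot(\bG-P\bchi)-\Delta\beta+[\Delta,\bl]\cdot\bchi.
\]
By \eqref{intro:product} and \eqref{intro:commutator},
$\|\mu\|_{k-2}\leq C_K(\|\bG\|_{k-2}+\|\beta\|_k+\|\bchi\|_{k-1})$.
The same bound then holds for $\Delta\bchi=\bG-P\bchi-\bka\mu$ in $H^{k-2}$, and hence for $\bchi$ in
$H^k$.
\end{proof}

%------------------------------------------------------------------------------
\section{Reduction to a wave equation}
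\label{section:reduction}
There is no time variable in this section: we define a vector field and find its principal part.
Our new unknown is $Y=(\eta,\sigma,\br)$, and we put
\[
X^k=H^k\times H^{k-1}\times(H^{k-1})^{N+1}, \qquad
\sO=\{Y\in X^m\,;\,H\geq c_0/2\},
\]
and $\sO_K=\{Y\in\sO\,;\,\|Y\|_{X^m}\leq K\}$.
To $Y\in\sO$ we attach $\bphi=\bphi_{(0)}+\bpsi$ with $\bpsi\in H^{m+1}$ by the change of variables
\begin{equation}\label{reduction:r}
\br=\Delta\bphi+\bka\sigma-\bpsi, \qquad\mbox{that is,}\qquad
\bpsi=(1-\Delta)^{-1}(\Delta\bphi_{(0)}+\bka\sigma-\br).
\end{equation}
In this way $\bphi$, $\bu$, and $w$ become functions of $Y$.
We write $\bu[Y]$, etc., when the argument has to be shown.
We further put
\begin{equation}\label{reduction:R}
\dot\eta=\sigma-\bu\cdot\nabla\eta, \qquad \bR=(\Delta+P)\bphi+\bka\sigma.
\end{equation}
A dotted letter is the name of a function of $Y$, which will later turn out to be a time derivative.
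By \eqref{elliptic:L}, $\bR$ is the residual of the kinematic equations:
\begin{equation}\label{reduction:AR}
A\bR=\bl\dot\eta-L\bphi.
\end{equation}

Instead of $\bR=\bm{0}$ we shall impose $D_t\bR=\bm{0}$.
Accordingly, we use Lemma \ref{elliptic:lemma} to define $(\dot{\bphi},\dot\sigma)\in H^m\times H^{m-2}$ by
\begin{equation}\label{reduction:dot}
\left\{
 \begin{array}{l}
  (\Delta+P)\dot{\bphi}+\bka\dot\sigma+(P_H\bphi+\bka_H\sigma)\dot\eta=-(\bu\cdot\nabla)\bR, \\[0.5ex]
  \bl\cdot\dot{\bphi}+g\eta+\frac12(|\bu|^2+w^2)=0.
 \end{array}
\right.
\end{equation}
The left-hand side of the first line is the formal time derivative of $\bR$.
That of $\br$ is
\begin{equation}\label{reduction:rdot}
\dot{\br}=(\Delta-1)\dot{\bphi}+\bka\dot\sigma+\bka_H\sigma\dot\eta.
\end{equation}
The reduced system is
\begin{equation}\label{reduction:system}
\partial_tY=(\dot\eta,\dot\sigma,\dot{\br})[Y], \qquad Y(0)=Y_{(0)}=(\eta_{(0)},\sigma_{(0)},\br_{(0)}),
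\end{equation}
where $\sigma_{(0)}=((L\bphi)_0+\bu\cdot\nabla\eta)|_{t=0}$ and
$\br_{(0)}=(\Delta\bphi+\bka\sigma)|_{t=0}$ are computed from the data.
By \eqref{intro:conditions}, \eqref{intro:compatibility}, and \eqref{reduction:AR},
there is a constant $K_0$ such that
\begin{equation}\label{reduction:data}
Y_{(0)}\in\sO_{K_0}, \qquad \bphi[Y_{(0)}]=\bphi_{(0)}, \qquad \bR[Y_{(0)}]=\bm{0}.
\end{equation}
Finally, we define $a[Y]$ by \eqref{intro:a} with $\dot{\bphi}$ in place of $\partial_t\bphi$, and put
\[
c=\frac{a}{\bl\cdot\bka}.
\]

\begin{remark}\label{reduction:remark}
{\rm
We have $a[Y_{(0)}]=a(\cdot,0)$.
To see this, let $\Pi\bm{y}=(y_i-H^{p_i}y_0)_{1\leq i\leq N}$.
By \eqref{reduction:AR}, the left-hand side of \eqref{intro:compatibility} equals $-\Pi A\bR$ for any $\sigma$.
Since $\bR[Y_{(0)}]=\bm{0}$, its formal time derivative at $t=0$ is
$-\Pi A\{(\Delta+P)\partial_t\bphi+(P_H\bphi+\bka_H\sigma)\dot\eta\}$, with $\dot\eta=(L\bphi)_0$.
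The kernel of $\Pi A$ is spanned by $\bka$.
So the system in Remark \ref{intro:remark} (1) is just \eqref{reduction:dot} at $Y_{(0)}$ with
$\dot\sigma$ eliminated, and its only solution is $\dot{\bphi}[Y_{(0)}]$.
}
\end{remark}

To give a precise meaning to ``lower order'', let $\sT^k$ be the vector space of all maps $f:\sO\to H^k$
such that, for every $K$,
\[
\|f[Y]\|_k\leq C_K, \qquad \|f[Y]-f[\tilde Y]\|_{k-1}\leq C_K\|Y-\tilde Y\|_{X^{m-1}}
 \qquad\mbox{for}\quad Y,\tilde Y\in\sO_K.
\]
Clearly $\eta\in\sT^m$, $\sigma,\br\in\sT^{m-1}$, and $\sT^k\subset\sT^{k-1}$.
Moreover, $\nabla$ maps $\sT^k$ into $\sT^{k-1}$, and $(1-\Delta)^{-1}$ maps it into $\sT^{k+2}$.
By a {\it coefficient} we mean the sum of an element of $\sT^m$ and a function independent of $Y$
whose norm in $W^{m,\infty}$ is at most $C$.

\begin{lemma}\label{reduction:rules}
\begin{enumerate}
\setlength{\itemsep}{-2pt}
\item
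If $Z\in\sT^m$ and $\Gamma$ is smooth, then $\Gamma(\bm{b},Z)$ is a coefficient.
It belongs to $\sT^m$ if $\Gamma(\cdot,0)=0$.
\item
Multiplication by a coefficient preserves $\sT^{m-1}$ and $\sT^{m-2}$.
Multiplication by an element of $\sT^{m-1}$, or by a first derivative of a coefficient,
preserves $\sT^{m-1}$.
\item
If $\bG\in\sT^{m-2}$ and $\beta\in\sT^m$, then the solution of \eqref{elliptic:system} satisfies
$\bchi\in\sT^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is \eqref{intro:composition}.
For the second, mark evaluation at $\tilde Y$ by a tilde and apply \eqref{intro:product} to $fv$ and to
$fv-\tilde f\tilde v=f(v-\tilde v)+(f-\tilde f)\tilde v$.
In each product one factor is controlled in $\sM$, and the index $m-3$ is allowed because $m\geq2$.
For the third, Lemma \ref{elliptic:lemma} with $k=m$ bounds $(\bchi,\mu)$.
The difference $(\bchi-\tilde{\bchi},\mu-\tilde\mu)$ solves \eqref{elliptic:system} with the right-hand sides
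\[
\bG-\tilde{\bG}-(P-\tilde P)\tilde{\bchi}-(\bka-\tilde{\bka})\tilde\mu, \qquad
\beta-\tilde\beta-(\bl-\tilde{\bl})\cdot\tilde{\bchi}.
\]
By \eqref{intro:product} and the first assertion, their norms in $H^{m-3}$ and $H^{m-1}$, respectively,
are at most $C_K\|Y-\tilde Y\|_{X^{m-1}}$.
Lemma \ref{elliptic:lemma} with $k=m-1$ concludes the proof.
\end{proof}

We can now show that \eqref{reduction:system} consists of a wave equation and a transport equation.
We write $f_1\equiv f_2$ if $f_1-f_2\in\sT^{m-1}$.
Such a congruence may be multiplied by a coefficient.

\begin{proposition}\label{reduction:prop}
The functions $\bu$ and $c$ are coefficients, and
\[
\dot\eta+\bu\cdot\nabla\eta=\sigma, \qquad
\dot\sigma+\bu\cdot\nabla\sigma\equiv c\Delta\eta, \qquad
\dot{\br}+(\bu\cdot\nabla)\br\equiv\bm{0}.
\]
\end{proposition}

\begin{proof}
From \eqref{reduction:r}, \eqref{reduction:R}, \eqref{reduction:dot}, and Lemma \ref{reduction:rules}
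we obtain in turn
\[
\bpsi\in\sT^{m+1}, \qquad \bphi',\nabla\bphi,\bu,w,P\bphi,P_H\bphi\in\sT^m, \qquad
\dot\eta,\bR\in\sT^{m-1}, \qquad \dot{\bphi}\in\sT^m.
\]
Hence $Z=(\eta,\bphi',\nabla\bphi,\dot{\bphi})\in\sT^m$, and $c$ is a coefficient.
Since $\bR-\br=\bpsi+P\bphi\in\sT^m$, we have
$\partial_j\bR\equiv\partial_j\br\equiv\partial_j\Delta\bphi+\bka\partial_j\sigma$.
On the other hand, \eqref{reduction:rdot} and the first line of \eqref{reduction:dot} give
$\dot{\br}\equiv\Delta\dot{\bphi}+\bka\dot\sigma\equiv-(\bu\cdot\nabla)\bR$.
These two chains prove the assertion on $\dot{\br}$, and also
\begin{equation}\label{reduction:key1}
\Delta\dot{\bphi}+(\bu\cdot\nabla)\Delta\bphi\equiv-\bka(\dot\sigma+\bu\cdot\nabla\sigma).
\end{equation}

The second line of \eqref{reduction:dot} has the form $B(b,\nabla b,Z)=0$, where $B$ is a polynomial
vanishing at $Z=0$.
Differentiation in $x_j$ gives $\partial_ZB\cdot\partial_jZ+B_j=0$, where $B_j$ is a polynomial in
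$(\bm{b},Z)$ vanishing at $Z=0$.
Thus $B_j\in\sT^m$, and $\partial_ZB$ is a coefficient.
Differentiating once more and summing over $j$, we find $\partial_ZB\cdot\Delta Z\equiv0$.
Now $\Delta\bphi'\equiv\bm{0}$, and the derivatives of $B$ with respect to $\eta$, $\dot\phi_i$, and
$\nabla\phi_i$ are $a$, $H^{p_i}$, and $H^{p_i}\bu$, respectively.
Therefore
\begin{equation}\label{reduction:key2}
a\Delta\eta+\bl\cdot\bigl(\Delta\dot{\bphi}+(\bu\cdot\nabla)\Delta\bphi\bigr)\equiv0.
\end{equation}
It remains to insert \eqref{reduction:key1} into \eqref{reduction:key2} and to divide by $\bl\cdot\bka$.
\end{proof}

%------------------------------------------------------------------------------
\section{Construction of the solution by iteration}
\label{section:construction}
For given functions $\bu$ and $c$, put
\[
\sA Y=(\bu\cdot\nabla)Y-(\sigma,c\Delta\eta,\bm{0}),
\]
and let $\sA[Y]$ be this operator with $\bu=\bu[Y]$ and $c=c[Y]$.
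By Proposition \ref{reduction:prop}, the equation in \eqref{reduction:system} is
\[
\partial_tY+\sA[Y]Y=F[Y],
\]
where the first component of $F$ is zero and the others belong to $\sT^{m-1}$.
In view of \eqref{intro:product}, for $Y,\tilde Y\in\sO_K$ and $\|\hat Y\|_{X^m}\leq K$ we have
\begin{equation}\label{construction:bounds}
\left\{
 \begin{array}{l}
  \|F[Y]\|_{X^m}+\|\sA[Y]\hat Y\|_{X^{m-1}}\leq C_K, \\[0.5ex]
  \|F[Y]-F[\tilde Y]\|_{X^{m-1}}+\|(\sA[Y]-\sA[\tilde Y])\hat Y\|_{X^{m-1}}
   \leq C_K\|Y-\tilde Y\|_{X^{m-1}}.
 \end{array}
\right.
\end{equation}
The rest of this section is classical and makes no further use of the structure of the model.
We begin with the linear equation
\begin{equation}\label{construction:linear}
\partial_tY+\sA Y=F \qquad\mbox{for}\quad 0<t<T,
\end{equation}
where $\bu(x,t)$ and $c(x,t)$ are given and satisfy
\begin{equation}\label{construction:coefficients}
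\lambda^{-1}\leq c\leq\lambda, \qquad
\|(\bu,c)\|_{W^{1,\infty}(\R^n\times(0,T))}+\sup_{0\leq t\leq T}\|\nabla(\bu,c)(t)\|_{\sM}\leq\Lambda.
\end{equation}

\begin{lemma}\label{construction:lemma1}
Assume \eqref{construction:coefficients}, and let $1\leq k\leq m$ and $F\in L^\infty(0,T;X^k)$.
Every solution $Y\in L^\infty(0,T;X^k)$ of \eqref{construction:linear} belongs to $C([0,T];X^k)$ and
satisfies
\begin{equation}\label{construction:estimate}
\|Y(t)\|_{X^k}\leq C_\lambda e^{\gamma t}\biggl(\|Y(0)\|_{X^k}+\int_0^t\|F(\tau)\|_{X^k}\dd\tau\biggr),
\end{equation}
where $\gamma=\gamma_{\lambda,\Lambda}$, and $C_\lambda\geq1$ is independent of $\Lambda$.
For $k=m$, such a solution exists for every initial value in $X^m$.
\end{lemma}

\begin{proof}
Let $k=1$ and $e(Y)=\eta^2+c|\nabla\eta|^2+\sigma^2+|\br|^2$.
If $Y$ takes its values in $H^\infty=\bigcap_jH^j$, the equation gives
\[
(\partial_t+\bu\cdot\nabla)e(Y)-2c\nabla\cdot(\sigma\nabla\eta)
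 \leq C_{\lambda,\Lambda}e(Y)+2\sqrt{e(Y)e(F)},
\]
and \eqref{construction:estimate} follows by integration by parts and Gronwall's inequality.
A general solution is weakly continuous in $X^1$, and we mollify it in $x$ by $J_\varepsilon$.
Friedrichs' lemma \cite{Friedrichs} states that, for $f\in W^{1,\infty}$ and $v\in L^2$, the norm
$\|[f,J_\varepsilon]\partial_jv\|_0$ is at most $C\|\nabla f\|_{L^\infty}\|v\|_0$ and tends to zero with
$\varepsilon$.
Hence $J_\varepsilon Y$ solves \eqref{construction:linear} with a right-hand side which tends to $F$ in
$L^1(0,T;X^1)$.
The estimate for differences shows that $J_\varepsilon Y$ converges in $C([0,T];X^1)$, which settles
the case $k=1$.
For $k\geq2$ we apply this case to $\partial^\alpha Y$, $|\alpha|\leq k-1$.
By \eqref{intro:commutator} we have $\|[\partial^\alpha,\sA]Y\|_{X^1}\leq C\Lambda\|Y\|_{X^k}$, and
Gronwall's inequality gives \eqref{construction:estimate}.

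For the existence, extend $\bu$ and $c$ constantly and $F$ by zero outside $[0,T]$.
Mollify them in $(x,t)$, and the initial value in $x$.
This preserves \eqref{construction:coefficients}.
The system now consists of a transport equation for $\br$ and an equation for $\eta$ with the
uniformly strictly hyperbolic operator $D_t^2-c\Delta$.
The coefficients are bounded with all their derivatives and the data are in $H^\infty$, and such linear
equations have solutions in $C^\infty([0,T];H^\infty)$ \cite[Sections 23.1--23.2]{Hormander}.
By \eqref{construction:estimate} these solutions are bounded in $L^\infty(0,T;X^m)$.
As the mollified coefficients converge uniformly, a weak-$*$ limit point solves the original problem.
\end{proof}

\begin{lemma}\label{construction:lemma2}
There is a constant $T>0$ such that, for all data as in Theorem {\rm \ref{intro:theorem}}, the problem
\eqref{reduction:system} has a solution $Y\in C([0,T];\sO)\cap C^1([0,T];X^{m-1})$ with $H\geq3c_0/4$.
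Any solution in $C([0,T'];\sO)$ with $T'\leq T$ is a restriction of $Y$.
\end{lemma}

\begin{proof}
By \eqref{reduction:data}, Remark \ref{reduction:remark}, and the sign condition, there is a constant
$\lambda\geq2$ such that $2/\lambda\leq c[Y_{(0)}]\leq\lambda/2$.
Put $K=2C_\lambda K_0$, and let $K_1$ be the constant $C_K$ in \eqref{construction:bounds}.
Let $\mathscr{S}$ be the set of curves $Y:[0,T]\to\sO_K$ with
\[
Y(0)=Y_{(0)}, \qquad \|Y(t)-Y(\tau)\|_{X^{m-1}}\leq K_1|t-\tau|.
\]
It contains the constant curve.
It is complete for the distance of $C([0,T];X^{m-1})$, because closed balls of $X^m$ are closed in $X^{m-1}$.

Let $Y\in\mathscr{S}$.
Since $\bu$ and $c$ are coefficients, $\bu[Y(t)]$ and $c[Y(t)]$ are Lipschitz in $t$ with values in
$L^\infty$, and the second bound in \eqref{construction:coefficients} holds with some $\Lambda$ determined
by $K$.
The first bound follows if $\Lambda T\leq1/\lambda$.
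Moreover, $F[Y(t)]$ is bounded and weakly continuous in $X^m$.
So Lemma \ref{construction:lemma1} provides a unique $\hat Y\in C([0,T];X^m)$ with
\[
\partial_t\hat Y+\sA[Y]\hat Y=F[Y], \qquad \hat Y(0)=Y_{(0)}.
\]
For small $T$ we have $\|\hat Y(t)\|_{X^m}\leq C_\lambda e^{\gamma T}(K_0+K_1T)\leq K$.
Then \eqref{construction:bounds} gives $\|\partial_t\hat Y\|_{X^{m-1}}\leq K_1$, so that the depth of
$\hat Y$ is at least $c_0-CK_1T\geq3c_0/4$ for small $T$.
Thus $\hat Y\in\mathscr{S}$.

For $Y_1,Y_2\in\mathscr{S}$ we have
\[
(\partial_t+\sA[Y_1])(\hat Y_1-\hat Y_2)=F[Y_1]-F[Y_2]-(\sA[Y_1]-\sA[Y_2])\hat Y_2.
\]
By \eqref{construction:bounds} and \eqref{construction:estimate} with $k=m-1$,
\begin{equation}\label{construction:contraction}
\|(\hat Y_1-\hat Y_2)(t)\|_{X^{m-1}}
 \leq C_\lambda e^{\gamma t}K_1\int_0^t\|(Y_1-Y_2)(\tau)\|_{X^{m-1}}\dd\tau.
\end{equation}
Hence $Y\mapsto\hat Y$ is a contraction for small $T$, and all the restrictions on $T$ are uniform in the
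data.
The fixed point $Y$ lies in $C([0,T];X^m)$, and the equation shows that $Y\in C^1([0,T];X^{m-1})$.
If $Y_2\in C([0,T'];\sO)$ is another solution, then \eqref{construction:contraction} holds with
$\hat Y_1=Y_1=Y$, $\hat Y_2=Y_2$, and a possibly larger $K_1$.
Gronwall's inequality gives $Y_2=Y$.
\end{proof}

%------------------------------------------------------------------------------
\section{Proof of the main theorem}
\label{section:proof}
{\it Existence}. \
Let $Y$ be the solution of Lemma \ref{construction:lemma2} and $\bphi=\bphi[Y]$.
By \eqref{reduction:r}, $\bpsi\in C([0,T];H^{m+1})\cap C^1([0,T];H^m)$.
So $(\eta,\bphi)$ is of class \eqref{intro:class}, and it satisfies \eqref{intro:IC} by
\eqref{reduction:data}.
Differentiating \eqref{reduction:r} in time and comparing with \eqref{reduction:rdot}, we get
$(\Delta-1)(\partial_t\bphi-\dot{\bphi})=\bm{0}$, that is, $\partial_t\bphi=\dot{\bphi}$.
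The second line of \eqref{reduction:dot} is therefore Bernoulli's equation, and the first line is
\[
\partial_t\bR+(\bu\cdot\nabla)\bR=\bm{0}.
\]
Hence $\frac{\dd}{\dd t}\|\bR\|_0^2\leq\|\nabla\cdot\bu\|_{L^\infty}\|\bR\|_0^2$.
As $\bR$ vanishes at $t=0$, it vanishes identically, and \eqref{reduction:AR} gives the kinematic equations.

\medskip
\noindent
{\it Uniqueness}. \
Let $(\eta,\bphi)$ be any solution of class \eqref{intro:class}, and let $[0,T']$ be the largest
subinterval of $[0,T]$ starting at $0$ on which its depth is at least $c_0/2$.
Put $\sigma=D_t\eta$ and $\bpsi=\bphi-\bphi_{(0)}$.
With $\beta=-g\eta-\frac12(|\bu|^2+w^2)$, Bernoulli's equation reads
\[
\partial_t(\bl\cdot\bpsi)=\beta+(\bl_H\cdot\bpsi)\partial_t\eta.
\]
The right-hand side does not involve $\psi_0$ itself, so $\bl\cdot\bpsi\in C^1([0,T'];H^{m-1})$.
Together with \eqref{intro:class} this gives $\bpsi\in C([0,T'];H^{m+1})$.
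Thus \eqref{reduction:r} defines a curve $Y\in C([0,T'];\sO)$ with $Y(0)=Y_{(0)}$, $\bphi[Y]=\bphi$,
$\partial_t\eta=\dot\eta$, and $\bR=\bm{0}$.
For fixed $t$, the difference quotients $\delta f=(f(t+\tau)-f(t))/\tau$ satisfy
\[
\left\{
 \begin{array}{l}
  (\Delta+P(t))\delta\bphi+\bka(t)\delta\sigma=-(\delta P)\bphi(t+\tau)-(\delta\bka)\sigma(t+\tau), \\[0.5ex]
  \bl(t)\cdot\delta\bphi=\delta(\bl\cdot\bpsi)-(\delta\bl)\cdot\bpsi(t+\tau).
 \end{array}
\right.
\]
As $\tau\to0$, the right-hand sides converge in $H^{m-1}$ to $-(P_H\bphi+\bka_H\sigma)\dot\eta$ and $\beta$.
By \eqref{reduction:dot} and Lemma \ref{elliptic:lemma} with $k=1$, $(\delta\bphi,\delta\sigma)$
converges to $(\dot{\bphi},\dot\sigma)$ in $H^1\times H^{-1}$, and hence $\delta\br\to\dot{\br}$ in $H^{-1}$.
These limits are continuous in $t$, so $Y$ solves \eqref{reduction:system}.
By Lemma \ref{construction:lemma2}, $(\eta,\bphi)$ coincides on $[0,T']$ with the solution constructed
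above.
In particular its depth is at least $3c_0/4$ at $t=T'$, which forces $T'=T$.

\medskip
\noindent
{\it Conservation of energy}. \
By \eqref{intro:energy} and \eqref{elliptic:Q}, $E=\frac{\rho}{2}\{Q(\bphi,\bphi)+g\|\eta\|_0^2\}$.
We differentiate this, taking into account the upper limit $H$ in $Q$, and use \eqref{intro:IK}:
\begin{align*}
\frac1\rho\frac{\dd E}{\dd t}
&=\langle L\bphi,\partial_t\bphi\rangle
  +\bigl\langle g\eta+\tfrac12(|\bu|^2+w^2),\partial_t\eta\bigr\rangle \\
&=\langle\bl\,\partial_t\eta,\partial_t\bphi\rangle-\langle\bl\cdot\partial_t\bphi,\partial_t\eta\rangle=0.
\end{align*}
This proves Theorem \ref{intro:theorem}. \quad$\Box$

%------------------------------------------------------------------------------
\end{document}
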